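\documentclass{article}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Ric{\mathop{\rm Ric}\nolimits}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\cR{{\cal R}}
\def\cE{{\cal E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Future geodesic completeness of vacuum spacetimes with nilpotent or
solvable symmetry in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expanding spatially homogeneous vacuum spacetimes whose slices have
non-positive scalar curvature are known to be future geodesically complete in
at most nine space dimensions. In this paper the restriction on the dimension
is removed for all nilpotent Lie groups and, more generally, for all
unimodular solvable Lie groups of real type. Nothing is assumed about the
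initial data except that they are expanding. The pointwise inequality for the
generalized Kasner exponents which is used in low dimensions can fail at all
times for these models. It is replaced by estimates for time averages.
\end{abstract}

\section{Introduction}

A spatially homogeneous vacuum spacetime whose slices have non-positive scalar
curvature never stops expanding once it has begun to do so, and its comoving
observers live for an infinite proper time. This does not settle whether it is
free of singularities in the future. Some directions may contract while the
volume grows, and a particle moving in such a direction gains energy. If it
does so fast enough, its worldline has finite affine length.

In three space dimensions this possibility was excluded by Rendall \cite{R}.
G\"odeke and Rendall \cite{GR} asked what happens in $n$ space dimensions.
Their main theorem gives future completeness when $n<9$ and the symmetry group
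is $G_3\times(\R\rtimes\Z_2)^{n-3}$, with $G_3$ not of Bianchi type IX or
VI${}_{-1/9}$. They also made a conjecture for general groups with $n=4$.
Gunara \cite{G} has recently proved it by showing that non-positive scalar
curvature suffices whenever $n\le9$. He also treats vacuum solutions on the
Heisenberg groups of all dimensions.

The number nine has an algebraic origin. Numbers $p_1,\dots,p_n$ with sum one
satisfy the sharp inequality
\begin{equation}\label{nine}
\min_a p_a+\sum_a p_a^2\ge\frac{9-n}{4n},
\end{equation}
and completeness follows if the left hand side is non-negative for the
generalized Kasner exponents. In higher dimensions this condition can be
violated at all times, even when the slices are compact. An example is given
in Section 5.

The aim here is to prove completeness with no restriction on $n$. A solvable
Lie algebra is said to be of {\it real type} if every map $\ad_x$ with purely
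imaginary spectrum is nilpotent (cf.\ \cite{BLreal}; Abelian algebras are
included here). All nilpotent and all completely solvable algebras have this
property. The main result, Theorem \ref{main}, is that {\it every expanding
vacuum solution on a unimodular solvable Lie group of real type is future
timelike and null geodesically complete.} No diagonal form, discrete symmetry
or convergence of the exponents is required.

Two different arguments are needed. For nilpotent groups the idea is that the
curvature which makes a left-invariant one-form $\xi$ grow has the opposite
effect on the form $\xi\wedge(d\xi)^j$ of highest non-vanishing degree. For
the other groups the proof starts from the stratification of Lie brackets in
the form given by Lauret \cite{L}. It also uses the associated curvature and
volume estimates, which B\"ohm and Lafuente developed for the Ricci flow
\cite{BLimm}.

Section 2 sets up the equations and Section 3 deals with nilpotent groups. In
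Section 4 a criterion for completeness is derived and used to prove the main
theorem. Section 5 contains examples and also removes the restriction on the
dimension from the theorem of \cite{GR}. Open questions are collected in
Section 6.

\section{The normalized equations}

Let $G$ be a simply connected Lie group of dimension $n\ge2$ with Lie algebra
$\g$. Consider a maximally extended vacuum solution $-dt^2+g(t)$ with $g(t)$
left-invariant. Completeness always means future causal geodesic completeness,
a property which passes to quotients by discrete subgroups. With
$\partial_tg_{ab}=-2k_{ab}$, the Hamiltonian constraint and the evolution
equation are
\begin{equation}\label{einstein}
R-|k|^2+(\tr k)^2=0,\qquad \partial_tk^a{}_b=(\tr k)k^a{}_b+R^a{}_b.
\end{equation}
Put $H=-\tr k$ and suppose that $H_0=H(0)>0$ and that $R\le0$ throughout. Then
$\partial_tH=-|k|^2\ge-H^2$, so that $H_0/(1+H_0t)\le H\le H_0$ and
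$|k|\le H_0$. Hence the solution exists for all $t\ge0$.

As in \cite{WH} it is convenient to divide by the expansion. Define
\[
p=-k/H,\quad \cR=\Ric/H^2,\quad \sigma=|p|^2,\quad u=-R/H^2,\quad
\tau=\int_0^tH\,dt\ge\log(1+H_0t).
\]
The eigenvalues of $p$ are the generalized Kasner exponents. With a prime for
$d/d\tau$,
\begin{equation}\label{norm}
\tr p=1,\qquad u+\sigma=1,\qquad H'=-\sigma H,\qquad p'=-up-\cR .
\end{equation}
Norms are Hilbert--Schmidt norms defined by $g(t)$, and vectors are identified
with covectors when convenient. The orthogonal projection onto a subspace $V$
is $\Pi_V$, and $\tr_Vp=\tr(p\Pi_V)$. Positive and negative parts are denoted
by subscripts $\pm$. The letters $C$ and $c$ stand for positive constants
independent of time.

Components will be taken in an orthonormal frame with $e_i'=-pe_i$. In this
frame (\ref{norm}) keeps its form, a fixed vector of $\g$ satisfies $x'=px$
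and a fixed covector satisfies $\xi'=-p\xi$. For a fixed subspace
$V\subset\g$ it follows that
\begin{equation}\label{proj}
\Pi_V'=\Pi_{V^\perp}p\Pi_V+\Pi_Vp\Pi_{V^\perp}.
\end{equation}

Let $E$ and $P$ be the energy and spatial momentum of a future inextendible
causal geodesic, normalized so that $E^2-|P|^2$ is zero or one. For fixed
$y\in\g$ the geodesic equation gives
\begin{equation}\label{geo}
P(y)'=\frac{P([P,y])}{EH},\qquad (\log EH)'=-\frac{p(P,P)}{E^2}-\sigma .
\end{equation}
The geodesic reaches all large values of $t$, since the metrics $g(t)$ are
complete and uniformly equivalent on bounded intervals. Its affine length is
$\int(EH)^{-1}d\tau$. Since $|(\log EH)'|\le2$, it is complete provided that
\begin{equation}\label{liminf}
\liminf_{\tau\to\infty}EH<\infty .
\end{equation}

Suppose now that $\g$ is unimodular. Let $B$ be its Killing form and put
$F_x(y,z)=\langle[y,z],x\rangle$. Then (\cite{B}, 7.38)
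\begin{equation}\label{ricci}
\Ric(x,y)=\tfrac14\langle F_x,F_y\rangle-\tfrac12\langle\ad_x,\ad_y\rangle
-\tfrac12B(x,y),
\end{equation}
and the momentum constraint says that $\tr(p\ad_x)=0$ for all $x$. If $X$ is
diagonal, with entries $X_i$, in an orthonormal basis with structure constants
$\mu_{ij}^m$, then
\begin{equation}\label{weights}
\langle\Ric+\tfrac12B,X\rangle=\tfrac12\sum_{i<j,\,m}(X_m-X_i-X_j)(\mu_{ij}^m)^2 .
\end{equation}

Let $\g$ in addition be solvable, with nilradical $\n$. Then
$[\g,\g]\subset\n$ and $B(\n,\g)=0$. By Lie's theorem the real parts of the
eigenvalues of $\ad_x$ are linear forms $\vartheta_j(x)$ which vanish on $\n$.
The algebra is of real type exactly when they span $(\g/\n)^*$. Take the trace
of (\ref{ricci}) and apply Schur's inequality to $\ad_x|_\n$ for $x\perp\n$.
With $\mu_\n$ denoting the bracket of $\n$, this gives
\begin{equation}\label{scal}
H^2\ge-R\ge\tfrac14|\mu_\n|^2+\sum_j|\vartheta_j|^2 .
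\end{equation}
In particular the assumption $R\le0$ holds automatically for these groups.

\section{Models with nilpotent symmetry}

This section is devoted to the following result.

\begin{theorem}\label{nil}
For each $n$ there are constants $C,c>0$ such that, for every expanding vacuum
solution on an $n$-dimensional nilpotent Lie group and every fixed
$\xi\in\g^*$,
\begin{equation}\label{contr}
(H|\xi|)(\tau_2)\le Ce^{-c(\tau_2-\tau_1)}(H|\xi|)(\tau_1),
\qquad 0\le\tau_1\le\tau_2 .
\end{equation}
The spacetime is complete, and the affine length of each causal geodesic grows
at least like a positive power of $t$ depending only on $n$.
\end{theorem}

Two algebraic lemmas are needed. Let $e$ be a unit vector in a nilpotent
metric Lie algebra and let $\h$ be the kernel of the restriction of $F_e$ to
$e^\perp$. For $y\in\h$ the nilpotent map $\ad_y$ preserves $e^\perp$ and so
acts trivially on $\g/e^\perp$. Thus $F_e(\h,\g)=0$, and by the Jacobi
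identity $\h$ is a subalgebra. Decompose $\g$ orthogonally as
\[
\g=\R e\oplus Q\oplus\h,\qquad W=\R e\oplus Q .
\]
The form $F_e$ is non-degenerate on $Q$, whose dimension is therefore an even
number $2j$.

\begin{lemma}\label{curv}
If $0\le\alpha\le1$, $v\in\h$ and $|v|^2\le2$ then
\[
\tr_W\Ric+\alpha\Ric(e,e)+2\Ric(e,v)\le\frac{|v|^2}{1+\alpha}\,|R| .
\]
\end{lemma}

\noindent
{\bf Proof} Choose an orthonormal basis adapted to the decomposition such that
$v=\nu x$ for a basis vector $x\in\h$. (If $\h=0$ omit the terms with $\nu$.)
The first two terms are given by (\ref{weights}), with $X$ equal to
$1+\alpha$, $1$ and $0$ on the three summands. The third is
\[
\nu\sum_{i<m}\langle[e_i,e_m],e\rangle\langle[e_i,e_m],x\rangle
-\nu\sum_i\langle[e,e_i],[x,e_i]\rangle .
\]
Collect the contributions of the pairs of basis vectors, writing $f$ for the
bracket of the pair. A pair in $Q$ contributes at most
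\[
-f_x^2+\nu f_ef_x\le\tfrac14\nu^2f_e^2 .
\]
For a pair $(e,y)$ with $y\in Q$ the vector $[x,y]$ is orthogonal to $e$. If
$f^\perp$ is the part of $f$ orthogonal to $e$, the contribution is at most
\[
-\tfrac12(f_e^2+f_x^2)+\nu f_ef_x-\tfrac{1+\alpha}2|f^\perp|^2
-\nu\langle f^\perp,[x,y]\rangle
\le\tfrac{\nu^2-1}2f_e^2+\tfrac{\nu^2}{2(1+\alpha)}|[x,y]|^2 .
\]
For a pair $(e,y)$ with $y\in\h$ the vector $[x,y]$ lies in $\h$, and the
contribution is at most
\[
-\tfrac{1+\alpha}2|\Pi_\h f|^2-\nu\langle f,[x,y]\rangle
\le\tfrac{\nu^2}{2(1+\alpha)}|[x,y]|^2 .
\]
The other pairs make non-positive contributions because $F_e(\h,\g)=0$ and
$[\h,\h]\subset\h$. Now
$\frac{\nu^2-1}2\le\frac{\nu^2}4\le\frac{\nu^2}{2(1+\alpha)}$, and no bracket
occurs twice in these upper bounds. Since
$|R|=\frac12\sum_{i<m}|[e_i,e_m]|^2$, the lemma follows.

\vskip10pt
The second lemma concerns the blocks of $p$. Let $p_Q$ and $p_\h$ be the
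diagonal blocks on $Q$ and $\h$, let $w=\Pi_\h pe$, and put
\begin{gather*}
A=-p(e,e),\qquad S=-\tr_Wp,\qquad s=1-S,\qquad D=|p_Q|^2+|p_\h|^2,\\
\eta=2|w|^2,\qquad \omega=2|\Pi_Qpe|^2,\qquad \beta=2|\Pi_\h p\Pi_Q|^2,
\qquad M=1+A+\eta .
\end{gather*}
Let $\gamma=p(w,w)/|w|^2$, with $\gamma=0$ if $w=0$. Note that
\begin{equation}\label{sigma}
\sigma=A^2+\omega+\eta+\beta+D .
\end{equation}

\begin{lemma}\label{alg}
Suppose that $\tr p=1$, $\sigma\le1$ and $\tr_Vp\ge-1$ for every subspace $V$.
If $M>1$ then
\[
\cE:=(M-1)\beta+\eta(\eta-2\gamma)-Ms\sigma-D<0 .
\]
\end{lemma}

\noindent
{\bf Proof} By hypothesis $s\ge0$ and $s+A\ge0$. Let $d=|p_Q|+|(p_\h)_+|$, so
that $D\ge\gamma_-^2+d^2/2$. The first step is to show that
\begin{equation}\label{kyfan}
\eta\le2s(s+A+\gamma),\qquad \beta\le2s(s+d).
\end{equation}
If $w\ne0$ let $V$ be spanned by $Q$ and $e-\lambda w/|w|$. Then
$s-2\lambda|w|+\lambda^2(s+A+\gamma)\ge0$ for all real $\lambda$, which gives
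the first inequality. Next let $b_i$ be the singular values of
$\Pi_\h p\Pi_Q$, with singular vectors $q_i\in Q$ and $h_i\in\h$. Form $V$
from $W$ by replacing each $q_i$ with $q_i-\lambda b_ih_i$. Since
$p(h_i,h_i)-p(q_i,q_i)\le d$, the hypothesis gives
$s\ge(2\lambda-\lambda^2d)\sum_ib_i^2/(1+\lambda^2b_i^2)$. Hence
$s(2+\lambda^2\beta)\ge(2\lambda-\lambda^2d)\beta$ for all $\lambda$, this
being trivial when the right hand side is negative. The second inequality
follows.

If $D$ were zero then $A=-1$, $\eta=0$ and $M=0$. Thus $D>0$. If $s=0$ then
$\cE=-D$ by (\ref{kyfan}), so assume that $s>0$ and put $q=1-s$. By
(\ref{sigma}), $\cE<\cE_1+\cE_2-MsA^2$, where
\[
\cE_1=\eta(\eta-2\gamma-Ms)-\gamma_-^2,\qquad \cE_2=(Mq-1)\beta-d^2/2 .
\]
Add the non-negative quantity $\eta(s+A+\gamma-\frac{\eta}{2s})$ to $\cE_1$ and
use $-\eta\gamma-\gamma_-^2\le\eta^2/4$. The result is
\[
\cE_1\le qA\eta-\frac{\eta^2}{2s}\left(q^2-\tfrac12s(1-2s)\right).
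\]
Moreover $s(1-2s)\le q^2\min(s,\frac14)$, since $1-2s\le q^2$ and
$q^2-4s(1-2s)=(1-3s)^2$. If $Mq\le1$ then $\cE_2\le0$, and the inequality
$qA\eta\le sA^2+q^2\eta^2/(4s)$ finishes the proof.

There remains the case $Mq>1$, that is, $s<1-1/M$. Insert (\ref{kyfan}) in
$\cE_2$ and maximize over $d$. As $Mq-1=q(A+\eta)-s$, this gives
\[
\cE_2\le2Mqs^2(Mq-1)\le\tfrac12Msq^3(A+\eta)^2
\le\tfrac12MsA^2+\tfrac16Mq^2\eta^2 .
\]
The last step uses $(A+\eta)^2\le A^2/q^3+\eta^2/(1-q^3)$ and $1-q^3\ge3sq$.
Combining this with $qA\eta\le\frac12MsA^2+q^2\eta^2/(2Ms)$ leads to
\[
\cE<\frac{q^2\eta^2}{2s}\left[\frac1M+\frac{Ms}3
+\frac12\min(s,\tfrac14)-1\right].
\]
Now $M\le2+A-A^2\le\frac94$. For $M\le\frac32$ the bracket is at most
$1/M+s-1<0$. For $\frac32\le M\le\frac94$ it is at most
$\frac1M+\frac{M-1}3-\frac78$. This function is convex and takes the values
$-\frac1{24}$ and $-\frac1{72}$ at the endpoints. The lemma is proved.

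\vskip10pt\noindent
{\bf Proof of Theorem \ref{nil}} Let $\mu$ be the bracket of $\g$ in the moving
frame, divided by $H$, and let $e=\xi/|\xi|$. Then $\cR$ is the Ricci tensor of
$\mu$, $u=\frac14|\mu|^2$ and
\[
\mu'=\sigma\mu+p\mu(\cdot,\cdot)-\mu(p\cdot,\cdot)-\mu(\cdot,p\cdot),\qquad
p'=-up-\cR,\qquad e'=-pe-Ae .
\]
These equations define a flow on the compact set of all triples $(\mu,p,e)$
with $\mu$ a nilpotent Lie bracket on $\R^n$, $p$ symmetric, $\tr p=1$,
$u+\sigma=1$ and $|e|=1$. Each orbit comes from a solution of
(\ref{einstein}) on a fixed Lie algebra and a fixed covector $\xi$. The
momentum constraint is not imposed and will not be used. The subspace $\h$
depends only on $\xi$, so that (\ref{proj}) applies to it and $j$ is constant
on orbits.

Fix an ergodic invariant probability measure and denote mean values by a bar.
The main task is to prove that
\begin{equation}\label{goal}
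\bar A<\bar\sigma .
\end{equation}
If a finite measurable function is uniformly Lipschitz along orbits then its
derivative has mean zero, by the theorems of Birkhoff and Poincar\'e. This
fact will be used three times.

The set $\mu=0$ is invariant. On it $\sigma=1$, while $A<1$ because
$\tr p=1$. It can therefore be assumed that $u>0$ almost everywhere. Let
$N=\max_V(-\tr_Vp)$. By (\ref{ricci}), $\tr_V\cR\le u$ for each $V$, and so
$N'\le u(1-N)$ for almost all $\tau$. Applying the fact above to $(N-1)_+$
shows that $N\le1$ almost everywhere. Thus Lemma \ref{alg} is available.

The form $\xi\wedge(d\xi)^j$ is independent of time and is a non-zero multiple
of the volume form of $W$. The logarithmic derivative of its norm is therefore
$S$, and that of $|\xi|$ is $A$. The ratio
$|\xi\wedge(d\xi)^j|/(|\xi|^{j+1}H^j)$ is a positive function of $(\mu,e)$.
Applying the same fact to its logarithm gives
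\begin{equation}\label{pfaff}
\bar S-\bar\sigma=(j+1)(\bar A-\bar\sigma).
\end{equation}
Hence it suffices to prove that $\bar A+\bar S<2\bar\sigma$.

From (\ref{norm}) and (\ref{proj}),
\begin{align*}
A'&=-uA+\cR(e,e)+\omega+\eta,\\
S'&=-uS+\tr_W\cR+\eta+\beta,\\
\eta'&=-2(u+A+\gamma)\eta-4\cR(e,w).
\end{align*}
In the last equation the terms $p(w,\Pi_Qpe)$ coming from $e'$ and from
$\Pi_\h'$ have cancelled. Consider the bounded function
\[
\Phi=S+\log\max(1,M).
\]
Where $M\le1$ the quantity $A$ is non-positive. Lemma \ref{curv} with
$\alpha=0$ and $v=0$ then gives
\[
A+S+\Phi'-2\sigma\le A-s\sigma-(A^2+\omega+D)<0,
\]
the inequality being strict because $\tr p=1$. Where $M>1$ apply Lemma
\ref{curv} with $\alpha=1/M$ and $v=-2w/M$. It bounds the sum of the curvature
terms in $\Phi'$ by $2u\eta/(M(M+1))\le u\eta/M$. Consequently
\begin{align*}
M(A+S+\Phi'-2\sigma)&\le-M(s\sigma+A^2+\omega+D)\\
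&\quad+A^2+\omega+\sigma A+\eta(\sigma-A-2\gamma).
\end{align*}
By (\ref{sigma}) the right hand side equals $\cE$, which is negative by Lemma
\ref{alg}. Since $\Phi'$ has mean zero, (\ref{goal}) follows.

The passage to a uniform estimate is standard (cf.\ \cite{SS}). By ergodic
decomposition and compactness there is $c>0$ such that the mean of the
continuous function $A-\sigma$ is at most $-2c$ for every invariant
probability measure. Its average over any sufficiently long orbit segment is
then at most $-c$, for otherwise a limit of such averages would define an
invariant measure violating this bound. As $(\log H|\xi|)'=A-\sigma$, this
proves (\ref{contr}).

Finally consider a causal geodesic. Let $P_i$ be the restriction of $P$ to the
$i$th term of the upper central series of $\g$, with $P_0=0$. The norm of a
linear form on a subspace is the least norm of an extension, so (\ref{contr})
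holds for such forms too. By (\ref{geo}) and $|\mu|\le2$, the derivative of
$P_i$ in a time-independent basis has norm at most $2|P_{i-1}|$. Thus
$m_i=H|P_i|$ satisfies
\[
m_i(\tau)\le Ce^{-c\tau}m_i(0)
+2C\int_0^\tau e^{-c(\tau-\tau_1)}m_{i-1}(\tau_1)\,d\tau_1 .
\]
By induction $H|P|=O(e^{-c\tau/2})$. Also $H\le H_0e^{-\tau/n}$, since
$\sigma\ge1/n$. Hence $EH$ decays exponentially in $\tau$, and the remaining
assertions follow from $\tau\ge\log(1+H_0t)$.

\section{A criterion for completeness in the solvable case}

Until Theorem \ref{main} is reached, let $\g$ be unimodular, solvable and of
real type, with $l=\dim\g/\n\ge1$. The following facts are known for any
non-Abelian nilpotent Lie algebra $\n$. There are a basis of $\n$ and a
diagonal matrix $\phi$ with positive entries $\phi_i$ having these properties.
\begin{itemize}
\item[(a)] The structure constants $\mu_{ij}^m$ vanish for
$\phi_m<\phi_i+\phi_j$. For each $\lambda$ the span $\n_\lambda$ of the basis
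vectors with $\phi_i\ge\lambda$ is preserved by all derivations of $\n$.
\item[(b)] Let $\mu_0$ be obtained by keeping only the structure constants
with $\phi_m=\phi_i+\phi_j$. For an invertible matrix $h$ commuting with
$\phi$, with blocks $h_\lambda$ on the eigenspaces, put
$\chi(h)=\prod_\lambda|\det h_\lambda|^{1-\lambda}$. Then the brackets
$h\cdot\mu_0=h\mu_0(h^{-1}\cdot,h^{-1}\cdot)$ with $\chi(h)=1$ are bounded
away from zero.
\item[(c)] Regard the basis as orthonormal. There is a nilpotent Lie bracket
on the same space for which $\phi$ is a derivation and $\Ric=\phi-I$.
\end{itemize}
In the notation of \cite{L}, $\phi=I+\beta/\|\beta\|^2$, where $\beta$ labels
the stratum containing the bracket of $\n$. Positivity, (a) and the
semistability property (b) are proved in Section 2 of \cite{L}. The bracket in
(c) is a rescaling of the critical point of the moment map given by Theorem
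1.3(iii) of \cite{BLgit}. It need not be isomorphic to $\n$. If $\n$ is
Abelian put $\phi=I$.

Let $T_0=\tr(I-\phi)$, and let $\phi_z=1+r$ be a largest entry of $\phi$. By
(c) and (\ref{weights}),
\begin{equation}\label{comb}
I-\phi=\sum a_{ijm}(\pi_i+\pi_j-\pi_m),\qquad a_{ijm}\ge0,\qquad
\sum a_{ijm}=T_0 .
\end{equation}
Here $\pi_i$ is the projection onto the $i$th basis vector, and only triples
with $\phi_m=\phi_i+\phi_j$ occur. In particular $\tr\phi(I-\phi)=0$.

\begin{lemma}\label{gaps}
The inequalities $0\le r<1$ and $r\le T_0$ hold. For $i\ne z$ both $\phi_i$
and $\phi_z-\phi_i$ are at most $1+T_0-r$.
\end{lemma}

\noindent
{\bf Proof} Since $\phi>0$ and $\tr\phi(I-\phi)=0$, the number $r$ is
non-negative. Apply Lemma \ref{curv} to the bracket in (c), with $e$ the basis
vector of index $z$. Since $\phi$ is a symmetric derivation it preserves $\h$
and $Q$, and $F_e(\phi\cdot,\cdot)+F_e(\cdot,\phi\cdot)=\phi_zF_e$. Hence
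$\tr_Q\phi=j\phi_z$ and $0\ge\tr_W\Ric=(j+1)\phi_z-(2j+1)$. Thus $r<1$.

Each matrix $\pi_i+\pi_j-\pi_m$ has a single negative entry, equal to $-1$.
This gives $r\le T_0$ and $r+(\phi_i-1)\le T_0$. If some triple in
(\ref{comb}) has last index $z$ and contains $i$, then $\phi_z-\phi_i=\phi_j$
for some $j\ne z$ and the bound just proved applies. Otherwise each term
contributes at most its coefficient to $\phi_z-\phi_i$, which is then at most
$T_0$.

\vskip10pt
The subspaces $\n_\lambda$ are ideals of $\g$. Given a solution, let $\phi$
now denote the time-dependent symmetric operator
$\int_0^\infty\Pi_{\n_\lambda}d\lambda$ on $\g$. It has the eigenvalues above
on $\n$ and vanishes on $\n^\perp$. Components $p_{ij}$ will refer to an
orthonormal eigenbasis of $\phi$. Put
\[
T=l+T_0=\tr(I-\phi)=|I-\phi|^2,\qquad b=\langle p,\phi\rangle,\qquad y=1-b .
\]
By (a) and (\ref{weights}), $\langle\cR,\phi\rangle\ge0$. Hence (\ref{norm})
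and (\ref{proj}) give
\begin{equation}\label{bprime}
b'\le-ub+\sum_{i,j}|\phi_i-\phi_j|p_{ij}^2 .
\end{equation}
From now on $\int$ stands for the integral from $0$ to $\tau$. A second
estimate is
\begin{equation}\label{vol}
\int(T\sigma-y)\le C .
\end{equation}
To see this, take $l$ independent forms among the $\vartheta_j$. By
(\ref{scal}) the norm of their wedge product is at most $H^l$, and its
logarithmic derivative is $-\tr_{\n^\perp}p$. So
$\int(l\sigma-\tr_{\n^\perp}p)\le C$. If $\n$ is not Abelian, let $h$ express
the fixed bases of the successive quotients of the flag $\n_\lambda$ in
orthonormal ones. The components of $h\cdot\mu_0$ are among the structure
constants of $\n$ in an orthonormal basis, and so $|h\cdot\mu_0|\le2H$. By (b)
and homogeneity, $\chi(h)|h\cdot\mu_0|^{T_0}\ge c$. Since
$(\log\chi)'=\tr_\n p-b$, it follows that $\int(T_0\sigma-\tr_\n p+b)\le C$.
This is trivially true for Abelian $\n$. Adding the two bounds gives
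(\ref{vol}).

The next theorem combines (\ref{bprime}) and (\ref{vol}). The way this is done
is related to the construction of monotone functions from scaling symmetries
in \cite{HU}.

\begin{theorem}\label{crit}
Let $0<\epsilon\le1$ be such that $\delta=T-1+\epsilon\ge1$. Suppose that, at
all times, $p_{ij}=0$ whenever $|\phi_i-\phi_j|>\delta$. Let $V$ be the sum of
the eigenspaces of $\phi$ with eigenvalue at most $2-\epsilon$, and let
$\Lambda\ge0$ be the maximum of $-p(e,e)$ over $e\in V$ with $|e|\le1$. Then
\begin{equation}\label{concl}
\int(\Lambda-\sigma)\le C-c\tau,\qquad \int\sigma\ge\frac{\tau}{1+\delta}-C .
\end{equation}
In particular the spacetime is complete if $\epsilon\le1-r$.
\end{theorem}

\noindent
{\bf Proof} Write $p=T^{-1}y(I-\phi)+\hat p$. This decomposition is
orthogonal, so that $T\sigma=y^2+Tx$ with $x=|\hat p|^2$. Let
\[
\theta_{ij}=\min(1,|\phi_i-\phi_j|/\delta),\qquad
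x_2=\sum\theta_{ij}\hat p_{ij}^2,\qquad x_1=x-x_2 .
\]
Under the hypothesis, (\ref{bprime}) reads
$b'\le-b(1-y^2/T)+(\delta+b)x-\delta x_1$. Multiply by $T/(\delta+b_+)$ and
substitute $Tx=T\sigma-y+by$. Since $by(b_++y)\le by$, the result is
\begin{equation}\label{mono}
\frac{T(b'+\delta x_1)}{\delta+b_+}\le T\sigma-y+f(b),\qquad
f(b)=\frac{b(\epsilon-(1+\delta)b)}{\delta+b_+}.
\end{equation}
The integral of the term containing $b'$ is bounded because $b$ is. Hence
(\ref{vol}) implies
\begin{equation}\label{budget}
0\le\int\frac{T\delta x_1}{\delta+b_+}\le\int f(b)+C .
\end{equation}

Put $b_*=\epsilon/(1+\delta)$ and $m=(\delta+b_*)/\epsilon\ge1$. Since
$b/(\delta+b_+)$ is increasing, $mf(b)\le b_*-b$ for all $b$. By (\ref{mono})
and (\ref{budget}),
\[
\int T\sigma\ge\int(1-b-f)-C\ge\int(1-b_*+(m-1)f)-C\ge(1-b_*)\tau-C .
\]
As $1-b_*=T/(1+\delta)$, this is the second inequality in (\ref{concl}).

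For the first, put $a=\epsilon/2$. The conditions $\delta\ge1\ge\epsilon$ imply
\[
\frac T\delta\le2(1-a),\qquad \frac{\delta}{\delta+b_+}\ge\frac1{1+b_+},\qquad
\delta f(b)\le\frac{2b(a-b)}{1+b_+}.
\]
Thus (\ref{budget}) gives
\begin{equation}\label{budget2}
\int\frac{T\delta x_1-2b(a-b)}{1+b_+}\le C .
\end{equation}
For a unit vector $e\in V$ let $s=\sum(2-\epsilon-\phi_i)e_i^2$, which lies in
$[0,2(1-a)]$. Then $\sum\theta_{ij}e_i^2e_j^2\le2s/\delta$, and the
Cauchy--Schwarz inequality gives
\begin{align*}
-Tp(e,e)&\le y(1-\epsilon-s)+T\sqrt{x_1}+T\sqrt{2sx_2/\delta}\\
&\le y(1-\epsilon-s)+T\sqrt{x_1}+Tx+(1-a)s .
\end{align*}
The last expression is non-negative for $s=1-\epsilon$. Its maximum over
$s\in[0,2(1-a)]$ is therefore an upper bound for $T\Lambda$, and so
\[
T(\Lambda-\sigma)\le(1-b)(b-2a)+2(1-a)(b-a)_++T\sqrt{x_1}.
\]
Moreover
\[
T\sqrt{x_1}\le\frac{3T\delta x_1}{2a(1+b_+)}+\tfrac13a(1-a)(1+b_+).
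\]
With (\ref{budget2}) it follows that $T\int(\Lambda-\sigma)\le\int\Psi(b)+C$,
where
\[
\Psi(b)=(1-b)(b-2a)+2(1-a)(b-a)_++\frac{3b(a-b)}{a(1+b_+)}
+\tfrac13a(1-a)(1+b_+).
\]
Since $b$ is bounded, it is enough to show that the continuous function $\Psi$
is negative everywhere. Recall that $0<a\le\frac12$.

For $b\le0$ it is clear that $\Psi\le-2a+a/3$. For $0\le b\le a$ write
$b=\zeta a$. Then $b\le\zeta/2$ and $(1-b^2)^{-1}\le1+\zeta^2/3$, so that
\[
\frac{\Psi}{a(1-b)}\le-\frac53+\left(\frac{25}6\zeta-3\zeta^2\right)
+\zeta^3(1-\zeta)\le-\frac53+\frac{625}{432}+\frac{27}{256}<0 .
\]
For $b>a$ the second derivative of $\Psi$ is at most $-2$. At $b=a$ its value
is at most $-\frac12a(1-a)$, and its right derivative is
$\frac{a(1-2a)}{1+a}+\frac13a(1-a)$, which lies in $[0,\frac43a(1-a)]$. Hence
$\Psi\le-\frac12a(1-a)+\frac49a^2(1-a)^2<0$ for $b\ge a$. This proves
(\ref{concl}).

If $\epsilon\le1-r$ then $V=\g$. In that case $(\log EH)'\le\Lambda-\sigma$
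and (\ref{liminf}) holds.

\vskip10pt
All the ingredients for the main result are now at hand.

\begin{theorem}\label{main}
Let $G$ be a unimodular solvable Lie group of real type, of any dimension.
Every maximally extended spatially homogeneous vacuum solution on $G$ which is
expanding at some time is future timelike and null geodesically complete.
\end{theorem}

\noindent
{\bf Proof} By Theorem \ref{nil} it can be assumed that $l\ge1$. First take
$\epsilon=1-r$, so that $\delta=l+T_0-r\ge1$. By Lemma \ref{gaps} the only
difference of eigenvalues of $\phi$ which can exceed $\delta$ is that between
$\phi_z=1+r$ and zero. If $1+r\le\delta$ then Theorem \ref{crit} gives
completeness.

Suppose that $1+r>\delta$. Then $l=1$, $T_0<2r$ and the eigenvalue $1+r$ is
simple. Its eigenspace $\n_{1+r}$ is an ideal of $\g$ which, by (a), is central
in $\n$. Let $z$ now denote a fixed vector spanning it, and let $X$ be a unit
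normal to $\n$. If $p(X,z)$ vanishes identically then Theorem \ref{crit} again
gives completeness.

Suppose finally that $p(X,z)\ne0$ at some time. The map $\ad_z$ vanishes on
$\n$ and sends $X$ to a multiple of $z$. The momentum constraint
$\tr(p\ad_z)=0$ therefore forces $z$ to be central in $\g$. Apply Theorem
\ref{crit} with $\epsilon=1+r-T_0$, which lies in $(0,1]$. Now $\delta=1+r$
and the hypothesis on $p$ is empty. By Lemma \ref{gaps}, $V=z^\perp$.

Let $\vartheta$ be a non-zero form among the $\vartheta_j$. Since $F_X=0$ and
$\ad_z=0$, equation (\ref{ricci}) shows that $\Ric(X,z)=0$. By
(\ref{einstein}), $e^\tau\vartheta(kz)$ is thus a non-zero constant. On the
other hand $|\vartheta(kz)|\le H^2|z|$ by (\ref{scal}). The second inequality
in (\ref{concl}) now gives
\[
\frac H{|z|}\le Ce^\tau H^3\le C\exp\left(-\frac{1-r}{2+r}\,\tau\right).
\]
Along a causal geodesic $P(z)$ is constant, so the component of $P$ along $z$
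has norm at most $C/|z|$. If $EH\ge1$ for all large $\tau$ then (\ref{geo})
gives
\[
(\log EH)'\le\Lambda-\sigma+CH/|z| .
\]
The last term is integrable because $r<1$. The first inequality in
(\ref{concl}) then implies that $EH\to0$, a contradiction. Hence
(\ref{liminf}) holds and the proof is complete.

\section{Further examples}

Theorem \ref{main} applies to all nilmanifolds and to all compact quotients of
completely solvable groups, since a group with a lattice is unimodular. It
also applies to $\R\ltimes\R^{n-1}$ whenever the matrix generating the action
is trace-free and has an eigenvalue off the imaginary axis.

The following example shows that the theorem cannot be obtained from the sign
of the left hand side of (\ref{nine}). Let $G$ be the product of the group of
Bianchi type VI${}_0$ with the Heisenberg group of dimension $2m+1$. It has
compact quotients. With $\kappa=(2m+1)/(m+2)$ consider, for $t>0$, the
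orthonormal spatial coframe
\begin{gather*}
\omega^1=t\,dx,\qquad
\omega^2=t^{1-\kappa}\Big(dz+\sqrt{\kappa(2-\kappa)}\sum_{i=1}^mv_i\,dw_i\Big)
+\kappa^{-1/2}t\,dx,\\
e^{\sqrt{3\kappa}\,x/2}dy_1,\qquad e^{-\sqrt{3\kappa}\,x/2}dy_2,\qquad
t^{1-\kappa/2}dv_i,\qquad t^{1-\kappa/2}dw_i .
\end{gather*}
In this frame $t^2\Ric$ is diagonal. Its entries are $-\frac32\kappa$,
$\kappa(\kappa-\frac12)$, $0$, $0$ and $2m$ copies of
$-\kappa(1-\frac\kappa2)$. Moreover $t\partial_t\omega=L\omega$, where $L$ has
diagonal entries $1$, $1-\kappa$, $0$, $0$, $1-\frac\kappa2,\dots$ and the
single further entry $L^2{}_1=\sqrt\kappa$. Its symmetric part $K=-tk$
satisfies $\tr K=|K|^2=1+\kappa$. The evolution equation becomes
\[
\kappa K+\tfrac12[L^T,L]+t^2\Ric=0,
\]
which holds for these values. Its trace gives the Hamiltonian constraint. The
momentum constraint holds because the only off-diagonal entries of $K$ are
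$K_{12}=K_{21}$, the vector $\partial_z$ is central, $dx$ is closed,
$d\omega^2$ does not involve $\omega^1$, and $K$ vanishes in the $y$
directions.

For this solution the left hand side of (\ref{nine}) is the least eigenvalue
of $(I+K)/(1+\kappa)$. The first $2\times2$ block of $I+K$ has determinant
$4-\frac94\kappa$, which is negative for $m\ge12$. For such $m$ the pointwise
condition fails at all times, and yet the spacetime is complete by Theorem
\ref{main}.

Not all the groups in the main theorem of \cite{GR} are unimodular and of real
type. For that class the restriction on the dimension can be removed by a
direct argument.

\begin{theorem}
Let $n\ge3$ and let $G_3$ be of any Bianchi type other than IX. Every maximally
extended expanding vacuum solution with the symmetry
$G_3\times(\R\rtimes\Z_2)^{n-3}$ considered in \cite{GR} is complete.
\end{theorem}

\noindent
{\bf Proof} The slices are Riemannian products of $G_3$ with a flat factor and
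$R\le0$, so that (\ref{norm}), (\ref{geo}) and (\ref{liminf}) can be used. If
$u$ is integrable then $EH$ is bounded, since $(\log EH)'\le1-\sigma=u$.
Otherwise the block $\tilde p$ of $p$ on the flat factor tends to zero, because
$\tilde p'=-u\tilde p$. The sum of the other three exponents then tends to
one. By (\ref{nine}) with $n=3$, and since $\sigma\ge1/n$, every exponent is
eventually greater than $-\sigma$. Hence $EH$ is eventually decreasing.

\section{Conclusions and outlook}

Future completeness has been established, for arbitrary expanding vacuum data
and in every dimension, on all unimodular solvable groups of real type. For
nilpotent groups the rate in (\ref{contr}) depends only on $n$. It cannot be
independent of $n$, since the Kasner solution with an exponent $-1+2/n$ shows
that $c\le2/n$. The proof uses compactness and does not determine the best
value.

Three classes of groups without positive scalar curvature lie outside Theorem
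\ref{main}. They are the solvable groups which are not of real type, those with
$sl(2,\R)$ factors in a Levi subalgebra, and those which are not unimodular.
In the first two classes the normalized structure constants can be unbounded,
as happens for Bianchi types VII${}_0$ and VIII, and an averaging argument
would presumably be needed. Treating these two classes in the unimodular case
would settle the question for all models whose slices are quotients of such a
group by a lattice. Without unimodularity both the curvature formula
(\ref{ricci}) and the momentum constraint acquire extra terms, and the
arguments of Section 4 do not apply.

\end{document}
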